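\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}

\title{The Fuglede Conjecture holds in \(\F_p^3\) for sets of size at least \(\frac{11}{14}p^2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime \(p\), we prove that a set of at least \(\frac{11}{14}p^2\) points in \(\F_p^3\) is spectral exactly when it tiles. For general \(p\), this was previously known above the threshold \(p^2-p^{3/2}+p^{1/2}\). The main ingredient is an extension of the R\'edei--Megyesi theorem: for odd \(p\), a set of \(rp\) points in \(\F_p^2\) that is not a union of parallel lines fails to be equidistributed in at least \(\frac{p+7}{2}-2r\) directions.
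\end{abstract}

\section{Introduction}

Throughout, \(p\) is a prime, and \(\chi_a(x):=e^{2\pi i\,a\cdot x/p}\) for \(a,x\in\F_p^n\).

\begin{definition}
Nonempty sets \(E,A\subset\F_p^n\) form a \emph{spectral pair} \((E,A)\) when the functions \(\chi_a\), \(a\in A\), are an orthogonal basis of \(L^2(E)\). A set \(E\) that belongs to such a pair is \emph{spectral}.
\end{definition}

\begin{definition}
A set \(E\subset\F_p^n\) is a \emph{tile} when some family of its translates partitions \(\F_p^n\).
\end{definition}

Fuglede \cite{Fug} conjectured that the analogous two properties are equivalent for subsets of \(\R^n\). Tao \cite{Tao} refuted this for \(n\geq5\), starting from an example in \(\F_3^5\), and counterexamples have now reached the plane \cite{Zha}. Over prime fields, the conjecture is true in \(\F_p^2\) \cite{IMP} and false in \(\F_p^4\) for every odd \(p\) \cite{Aten,FS}. In \(\F_p^3\) all tiles are spectral, and a spectral set that is not a tile must have \(mp\) points with \(2\leq m\leq p-1\) \cite{Aten}. No such set exists for \(p=2,3\) \cite{Aten}. Fallon, Mayeli and Villano \cite{FMV} proved the same for \(p=5,7\) (see also \cite{Bir} for \(p=5\)), and they excluded \(m=p-1\) and \(m=p-2\) for all \(p\). The strongest general result we know of is due to Malikiosis \cite{Mal}, who used linear programming and blocking sets to show that no set with
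\[
p^2-p\sqrt p+\sqrt p<|E|<p^2
\]
is spectral. This removes about \(\sqrt p\) values of \(m\). Our main result removes a positive proportion of them.

\begin{theorem}\label{thm:main}
Let \(p\) be a prime and let \(E\subset\F_p^3\) satisfy \(|E|\geq\frac{11}{14}p^2\). Then \(E\) is spectral if and only if it is a tile. In particular, no set with \(\frac{11}{14}p^2\leq|E|<p^2\) is spectral.
\end{theorem}

Theorem \ref{thm:main} contains the result of \cite{Mal} once \(p\geq23\). For \(p=11,13,17,19\), the same proof also improves on \cite{Mal}; see Corollary \ref{cor:small}.

The proof rests on a fact about planar sets. A direction is \emph{special} for a set of \(rp\) points in \(\F_p^2\) if some line in that direction does not contain exactly \(r\) of the points.

\begin{theorem}\label{thm:plane}
Let \(p\) be an odd prime. If \(X\subset\F_p^2\) has \(rp\) points and is not a union of parallel lines, then \(X\) has at least \(\frac{p+7}{2}-2r\) special directions.
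\end{theorem}

The case \(r=1\) is the theorem of R\'edei and Megyesi \cite{Red}. For sets that are not unions of \(r\) lines, Ghidelli \cite{Ghi} obtained the lower bound \(\frac{p+r+2}{r+1}\). He gave examples with exactly \(\frac{p+3}{2}\) special directions for each \(r\leq\frac{p+1}{2}\), and asked whether these are optimal. Kiss and Somlai \cite{KS} showed that they are not when \(r=\frac{p-1}{2}\). Theorem \ref{thm:plane} shows that they are asymptotically optimal when \(r=o(p)\). Further work on sets with few special directions includes \cite{ASW,ACW,GKS}.

Our strategy is to estimate, from both sides, the lowest degree \(j\) of a polynomial whose sum over \(E\) is nonzero in \(\F_p\). A large spectral set projects injectively onto a planar set with small complement, and the method behind Theorem \ref{thm:plane} then bounds \(j\) from above. On the other hand, the directions determined by a spectrum of \(E\) lie on a curve of degree \(j\), and a second moment calculation shows that this forces \(j\) to be close to \(p\).

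Several ingredients have earlier sources. Power sums were applied to direction problems by Lov\'asz and Schrijver \cite{LS}, and to special directions in \cite{KS,ASW}. Dimension counts for spaces of polynomials on a planar set appear in work of Ball and G\'acs \cite{BG}. Lemmas \ref{lem:divide} and \ref{lem:size} are Cayley--Bacharach arguments in the spirit of \cite{EP,EGH}. The polynomial on the right of \eqref{eq:SV} is that of St\"ohr and Voloch \cite{SV}. The weights in Section \ref{sec:moment} are, up to normalization, the averaged positive definite functions of \cite{KMMS,Mal}.

Section \ref{sec:prelim} collects notation and known results. Section \ref{sec:plane} treats planar sets and proves Theorem \ref{thm:plane}. Section \ref{sec:space} transfers the planar estimate to spectral sets. Section \ref{sec:moment} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:small} deals with small primes.

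We do not prove the full conjecture in \(\F_p^3\), nor do we settle it for any new prime. Our planar estimate gives nothing once \(p-m\geq\frac{p+1}{4}\), so a further idea is needed to lower the constant in Theorem \ref{thm:main} past \(\frac34\).

\section{Preliminaries and Notation}\label{sec:prelim}

Lines, planes and hyperplanes are affine. A \emph{direction} is a one-dimensional subspace, and we identify it with any of its nonzero vectors when no confusion can result. A set \emph{determines} the direction \(d\) if two of its points differ by a nonzero element of \(d\). We write \(d\perp\xi\) when \(d\cdot\xi=0\). The space \(\F_p^3\) has
\[
N:=p^2+p+1
\]
directions. Each is orthogonal to \(p+1\) directions, and exactly one direction is orthogonal to two given distinct ones.

The hyperplanes \emph{orthogonal to} \(\xi\) are the \(p\) translates of \(\xi^\perp\). A set is \emph{equidistributed along} \(\xi\) if it has the same number of points on each of them. The next two results can be found in \cite{IMP,Aten}, and with proofs in \cite[Section 2]{Mal}.

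\begin{theorem}\label{thm:basic}
For \(E\subset\F_p^3\) and \(\xi\neq0\), we have \(\sum_{x\in E}\chi_\xi(x)=0\) if and only if \(E\) is equidistributed along \(\xi\). If \((E,A)\) is a spectral pair, then \(|E|=|A|\), the pair \((A,E)\) is spectral, and \(E\) is equidistributed along every direction determined by \(A\).
\end{theorem}

\begin{theorem}\label{thm:reduction}
Every tile in \(\F_p^3\) is spectral. A spectral subset of \(\F_p^3\) that is not a tile has \(mp\) points for some integer \(2\leq m\leq p-1\).
\end{theorem}

Polynomials have coefficients in \(\F_p\), and degree means total degree. Recall that \(\sum_{t\in\F_p}t^i=0\) for \(0\leq i\leq p-2\). Consequently
\begin{equation}\label{eq:full}
\sum_{z\in\F_p^2}g(z)=0\qquad\text{whenever }\deg g<2p-2.
\end{equation}

\begin{definition}
The \emph{order} of a nonempty set \(X\subset\F_p^n\) is the least degree of a polynomial \(g\) with \(\sum_{x\in X}g(x)\neq0\) in \(\F_p\).
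\end{definition}

The order is positive exactly when \(p\) divides \(|X|\).

\begin{lemma}\label{lem:order}
Let \(X\subset\F_p^n\) have positive order \(j\).
\begin{enumerate}
\item If \(j\leq p-2\), then the form \(F(\xi):=\sum_{x\in X}(\xi\cdot x)^j\) of degree \(j\) is nonzero at some point of \(\F_p^n\). It vanishes at every \(\xi\) along which \(X\) is equidistributed.
\item Suppose \(j\geq p-1\) and no hyperplane contains more than \(p\) points of \(X\). Then for each \(\xi\neq0\), either \(X\) is equidistributed along \(\xi\), or every hyperplane orthogonal to \(\xi\) contains \(0\) or \(p\) points of \(X\).
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of \(F\) are the sums over \(X\) of the monomials of degree \(j\), multiplied by multinomial coefficients prime to \(p\). So \(F\) is a nonzero polynomial, and since \(j<p\), it is not the zero function. If \(X\) is equidistributed along \(\xi\), then \(F(\xi)\) is a multiple of \(\sum_t t^j=0\).

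For the second part, the number of points of \(X\) with \(\xi\cdot x=t\) is congruent modulo \(p\) to
\[
\sum_{x\in X}\bigl(1-(\xi\cdot x-t)^{p-1}\bigr)=-\sum_{x\in X}(\xi\cdot x)^{p-1},
\]
which does not depend on \(t\). Congruent integers in \([0,p]\) are either all equal or all in \(\{0,p\}\).
\end{proof}

We also need a classical property of complete intersections; see \cite{EGH}.

\begin{lemma}\label{lem:CI}
Let \(g_1,g_2\in\F_p[x,y]\) be coprime, of degrees \(b_1,b_2\geq1\), and let \(Y\subset\F_p^2\) be a nonempty set of common zeros. Then some polynomial of degree at most \(b_1+b_2-2\) is nonzero at exactly one point of \(Y\).
\end{lemma}

\begin{proof}
The homogenizations of \(g_1,g_2\) form a regular sequence. They generate a saturated ideal, which defines a subscheme \(Z\) of the projective plane of length \(b_1b_2\). The quotient ring \(R\) has Hilbert series \((1-t^{b_1})(1-t^{b_2})/(1-t)^3\), so \(\dim R_i=b_1b_2\) for \(i=b_1+b_2-2\). The injection \(R_i\to H^0(Z,\mathcal O_Z(i))\) is therefore onto. In particular, every function on \(Y\) is given by a polynomial of degree at most \(i\).
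\end{proof}

\section{Auxiliary Lemmas in \(\F_p^2\)}\label{sec:plane}

In the three lemmas of this section, \(p\) is odd and \(X\subset\F_p^2\) has order \(j\) with \(1\leq j\leq p-2\). We fix a nonzero polynomial \(\Phi\) of least degree vanishing on \(X\), and put \(a:=\deg\Phi\geq1\). By minimality, \(\Phi\) is squarefree.

\begin{lemma}\label{lem:divide}
Every polynomial of degree at most \(j+1-a\) that vanishes on \(X\) is a multiple of \(\Phi\).
\end{lemma}

\begin{proof}
Suppose \(g\) is a counterexample. Since \(\Phi\) is squarefree, we can write \(\Phi=\Phi_1\Phi_2\), where \(\Phi_1\) is irreducible and does not divide \(g\). The set
\[
Y:=\{z\in X\mid\Phi_2(z)\neq0\}
\]
is nonempty, because \(\deg\Phi_2<a\). Both \(\Phi_1\) and \(g\) vanish on \(Y\). Lemma \ref{lem:CI} gives a polynomial \(q\) of degree at most \(\deg\Phi_1+\deg g-2\) that is nonzero at exactly one point of \(Y\). Then \(q\Phi_2\) is nonzero at exactly one point of \(X\), so its sum over \(X\) is nonzero. But its degree is at most \(a+\deg g-2\leq j-1\), contrary to the definition of \(j\).
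\end{proof}

The next lemma is the key step. It uses that the indicator function of \(X\) is constant on its support, and that \(x^p-x\) has constant derivative.

\begin{lemma}\label{lem:frobenius}
We have \(a\geq j-\frac{p-5}{2}\).
\end{lemma}

\begin{proof}
Suppose not. Since \(p\) is odd, this gives \(a\leq j-\frac{p-3}{2}\), that is,
\begin{equation}\label{eq:assume}
a+p-2-j\leq j+1-a.
\end{equation}
The indicator function of \(X\) is represented by
\[
f(x,y):=\sum_{(x_0,y_0)\in X}\bigl(1-(x-x_0)^{p-1}\bigr)\bigl(1-(y-y_0)^{p-1}\bigr).
\]
The coefficient of \(x^\alpha y^\beta\) in \(f\) is the sum over \(X\) of a polynomial in \((x_0,y_0)\) of degree at most \(2p-2-\alpha-\beta\). Hence \(\deg f\leq2p-2-j\).

The product \(\Phi f\) vanishes on all of \(\F_p^2\). Dividing by \(x^p-x\) and \(y^p-y\), we obtain
\begin{equation}\label{eq:division}
\Phi f=u\,(x^p-x)+v\,(y^p-y),\qquad \deg u,\ \deg v\leq a+p-2-j.
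\end{equation}
Write \(\Phi_x,\Phi_y\) for the formal partial derivatives. Differentiate \eqref{eq:division} with respect to \(x\) and evaluate at a point of \(X\). At such a point \(\Phi=0\), \(f=1\) and \(x^p-x=y^p-y=0\), so the result is \(\Phi_x=-u\). In the same way, \(\Phi_y=-v\) on \(X\).

Thus \(u+\Phi_x\) and \(v+\Phi_y\) vanish on \(X\). Since \(j\leq p-2\), their degrees are at most \(a+p-2-j\). By \eqref{eq:assume} and Lemma \ref{lem:divide},
\[
u+\Phi_x=u_1\Phi,\qquad v+\Phi_y=v_1\Phi
\]
for some polynomials \(u_1,v_1\). Put \(f_1:=f-u_1(x^p-x)-v_1(y^p-y)\), which is another representative of the indicator function of \(X\). Then \eqref{eq:division} becomes
\begin{equation}\label{eq:SV}
-\Phi f_1=\Phi_x\,(x^p-x)+\Phi_y\,(y^p-y).
\end{equation}
The right side has degree at most \(a+p-1\), so \(\deg f_1\leq p-1\). For every \(g\) of degree at most \(p-2\), equation \eqref{eq:full} now gives
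\[
\sum_{z\in X}g(z)=\sum_{z\in\F_p^2}f_1(z)g(z)=0.
\]
This contradicts \(j\leq p-2\).
\end{proof}

\begin{lemma}\label{lem:size}
For every integer \(b\leq a\), we have \(|X|\geq b(j+2-b)\).
\end{lemma}

\begin{proof}
Let \(V_i\) be the space of functions \(X\to\F_p\) given by polynomials of degree at most \(i\), and put \(c:=\min\{a,\lfloor j/2\rfloor+1\}\). Then \(1\leq c\leq j\). The spaces \(V_{c-1}\) and \(V_{j-c}\) are orthogonal for the nondegenerate form \((g,h)\mapsto\sum_{z\in X}g(z)h(z)\). Therefore
\[
|X|\geq\dim V_{c-1}+\dim V_{j-c}.
\]
Since \(c-1<a\), we have \(\dim V_{c-1}=\binom{c+1}{2}\). We claim that
\[
\dim V_{j-c}=\binom{j+2-c}{2}-\binom{j+2-2c}{2}.
\]
If \(c=a\), this follows from Lemma \ref{lem:divide}. If \(c<a\), then \(j+2-2c\in\{0,1\}\) and \(j-c<a\), so the claim follows from the minimality of \(a\). Adding the two dimensions gives \(|X|\geq c(j+2-c)\).

As a function of an integer \(t\), the product \(t(j+2-t)\) increases up to \(t=\lfloor j/2\rfloor+1\), where it attains its maximum. Hence \(c(j+2-c)\geq b(j+2-b)\) for all \(b\leq a\).
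\end{proof}

\begin{corollary}\label{cor:plane}
Let \(p\) be odd. If \(X\subset\F_p^2\) has \(rp>0\) points and order \(j\leq p-2\), then
\[
j\leq\frac{p-5}{2}+2r.
\]
\end{corollary}

\begin{proof}
If \(2r\geq p-1\), the right side is at least \(p-2\), so assume \(2r<p-1\). By Lemma \ref{lem:frobenius}, we may apply Lemma \ref{lem:size} with \(b=j-\frac{p-5}{2}\). This gives \(rp\geq b\,\frac{p-1}{2}\). Therefore \(b\leq2r+\frac{2r}{p-1}<2r+1\), and \(b\) is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The hypothesis implies \(1\leq r\leq p-1\). Let \(j\) be the order of \(X\), and suppose first that \(j\geq p-1\). Since \(X\) is not a union of parallel lines, Lemma \ref{lem:order} shows that every line contains exactly \(r\) points of \(X\). Counting along the lines through one point of \(X\) gives \(rp=1+(p+1)(r-1)\), so \(r=p\), which is false.

Thus \(j\leq p-2\). By Lemma \ref{lem:order}, each \(\xi\) along which \(X\) is equidistributed is a zero of a nonzero binary form of degree \(j\). So at least \(p+1-j\) directions are special, and Corollary \ref{cor:plane} finishes the proof.
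\end{proof}

\section{Auxiliary Lemmas in \(\F_p^3\)}\label{sec:space}

From now on, \((E,A)\) is a spectral pair in \(\F_p^3\) with
\[
|E|=|A|=mp,\qquad 2\leq m\leq p-1,\qquad r:=p-m,
\]
and \(j\geq1\) is the order of \(E\). In particular, \(p\) is odd. The first lemma is known \cite{FMV}; we include its short proof.

\begin{lemma}\label{lem:planes}
Every two-dimensional subspace contains a direction that \(E\) determines and a direction that \(E\) does not determine. No plane contains more than \(p\) points of \(E\). The same statements hold for \(A\).
\end{lemma}

\begin{proof}
Let \(P\) be a two-dimensional subspace. Since \(|E|>p\), some translate of \(P\) contains two points of \(E\). If \(E\) determined every direction in \(P\), then by Theorem \ref{thm:basic} the \(p^2\) functions \(\chi_x\), \(x\in P\), would be pairwise orthogonal in \(L^2(A)\). This is impossible, as \(|A|<p^2\). Finally, \(p+1\) points in a translate of \(P\) would determine every direction in \(P\). The statements for \(A\) follow by symmetry.
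\end{proof}

\begin{lemma}\label{lem:notfull}
We have \(j\leq p-2\).
\end{lemma}

\begin{proof}
Suppose \(j\geq p-1\). Call a direction \(\xi\) \emph{full} if each plane orthogonal to \(\xi\) contains \(0\) or \(p\) points of \(E\). By Lemmas \ref{lem:order} and \ref{lem:planes}, for each \(\xi\) either \(\xi\) is full or \(E\) is equidistributed along \(\xi\). The two cases exclude each other, since \(0<m<p\).

Fix a direction \(d\), and let \(t\) be the number of full directions in \(d^\perp\). The planes \(\xi^\perp\) with \(\xi\perp d\) cover each point of \(d\) exactly \(p+1\) times, and every other point once. Hence
\[
\sum_{\xi\perp d}|E\cap\xi^\perp|=mp+p\,|E\cap d|.
\]
Reducing modulo \(p\) gives \((p+1-t)m\equiv0\), so \(t=1\) or \(t=p+1\). By Lemma \ref{lem:planes}, \(d^\perp\) contains a direction determined by \(A\), and that direction is not full. So \(t=1\).

We have shown that every two-dimensional subspace contains exactly one full direction. Choose a full direction. A two-dimensional subspace not containing it supplies a second one. The span of these two directions gives a contradiction.
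\end{proof}

By Lemmas \ref{lem:order} and \ref{lem:notfull}, the form
\[
F(\xi):=\sum_{x\in E}(\xi\cdot x)^j
\]
is not identically zero on \(\F_p^3\), and it vanishes on every direction determined by \(A\).

\begin{corollary}\label{cor:upper}
We have \(j\leq\frac{p-5}{2}+2r\).
\end{corollary}

\begin{proof}
Choose \(\xi\) with \(F(\xi)\neq0\). By Lemma \ref{lem:planes}, some direction \(d\subset\xi^\perp\) is not determined by \(E\). Let \(\pi\colon\F_p^3\to\F_p^2\) be a linear map with kernel \(d\). It is injective on \(E\), so \(X:=\F_p^2\setminus\pi(E)\) has \(rp\) points. By \eqref{eq:full},
\[
\sum_{z\in X}g(z)=-\sum_{x\in E}g(\pi(x))\qquad\text{whenever }\deg g\leq j.
\]
This sum is zero if \(\deg g<j\). Since \(d\perp\xi\), there is a linear form \(\ell\) with \(\ell(\pi(x))=\xi\cdot x\), and for \(g=\ell^j\) the sum equals \(-F(\xi)\neq0\). So \(X\) has order exactly \(j\), and Corollary \ref{cor:plane} applies.
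\end{proof}

\section{A Second Moment Calculation and the case \(m\geq\frac{11}{14}p\)}\label{sec:moment}

We now bound \(j\) from below. For a direction \(d\), define
\[
w(d):=\frac{1}{mpr}\sum_{P}\bigl(|A\cap P|-m\bigr)^2,
\]
where \(P\) runs over the planes orthogonal to \(d\). Put
\[
W:=\frac{p^2-m}{r}=\frac{p(p-1)}{r}+1>p.
\]

\begin{lemma}\label{lem:weights}
We have \(0\leq w\leq1\) and \(\sum_d w(d)=W\). If \(A\) does not determine \(\xi\), then \(\sum_{d\perp\xi}w(d)=1\).
\end{lemma}

\begin{proof}
Expanding the square,
\[
mpr\,w(d)=\sum_P|A\cap P|^2-m^2p=\bigl|\{(\alpha,\alpha')\in A^2\mid(\alpha-\alpha')\cdot d=0\}\bigr|-m^2p.
\]
Since \(|A\cap P|\leq p\), the middle expression is at most \(mp^2-m^2p=mpr\).

When we sum over all \(d\), each ordered pair of distinct points of \(A\) is counted \(p+1\) times. The total is
\[
Nmp+(p+1)mp(mp-1)-Nm^2p=mp(p^2-m).
\]
When we sum only over \(d\perp\xi\), each such pair is counted once, because its direction differs from \(\xi\). The total is
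\[
(p+1)mp+mp(mp-1)-(p+1)m^2p=mpr.\qedhere
\]
\end{proof}

Let \(S\) be the set of directions on which \(F\) does not vanish, and let \(s:=|S|\). No member of \(S\) is determined by \(A\), and \(0<s<N\).

\begin{lemma}\label{lem:twosided}
We have
\begin{equation}\label{eq:lower}
s\geq(p+1-j)(W-j)
\end{equation}
and
\begin{equation}\label{eq:upper}
\frac{s}{N-s}\leq\frac{(p^2-m)(pr-m+1)}{(mp-1)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(s_d\) be the number of members of \(S\) orthogonal to \(d\). By Lemma \ref{lem:weights},
\begin{equation}\label{eq:mean}
\sum_d w(d)s_d=\sum_{\xi\in S}\sum_{d\perp\xi}w(d)=s.
\end{equation}
The restriction of \(F\) to \(d^\perp\) is a binary form of degree \(j\). If this form is nonzero, then \(s_d\geq p+1-j\). If it is zero, then the linear form \(\xi\mapsto\xi\cdot d\) divides \(F\), which happens for at most \(j\) directions \(d\). Since \(w\leq1\), the remaining directions have total weight at least \(W-j\). So \eqref{eq:mean} implies \eqref{eq:lower}.

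Next, double counting gives \(\sum_d s_d=(p+1)s\) and \(\sum_d s_d^2=s^2+ps\). Write \(\bar s:=(p+1)s/N\) and \(\bar w:=W/N\) for the averages. Using \(w^2\leq w\), we find
\[
\sum_d(s_d-\bar s)^2=\frac{ps(N-s)}{N},\qquad
\sum_d(w(d)-\bar w)^2\leq\frac{W(N-W)}{N}.
\]
By \eqref{eq:mean},
\[
\sum_d(w(d)-\bar w)(s_d-\bar s)=s-\frac{(p+1)sW}{N}=-\frac{sp(mp-1)}{rN}.
\]
The Cauchy--Schwarz inequality therefore yields
\[
sp(mp-1)^2\leq(N-s)\,r^2W(N-W).
\]
Since \(rW=p^2-m\) and \(r(N-W)=p(pr-m+1)\), this is \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:reduction}, it is enough to show that our spectral pair cannot have \(m\geq\frac{11}{14}p\). Suppose that it does. Then \(1\leq r\leq\frac{3}{14}p\), so \(p\geq5\) and \(m^2\geq2p\). The last inequality implies \(m^2(p^2-m)\leq(mp-1)^2\). Hence \eqref{eq:upper} gives
\[
\frac{s}{N-s}\leq\frac{pr}{m^2}\leq\frac{42}{121},
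\qquad\text{that is,}\qquad
s\leq\frac{42}{163}N.
\]
On the other hand, Corollary \ref{cor:upper} gives \(j\leq\frac{13}{14}p-\frac52\). Therefore
\[
p+1-j\geq\frac{p+49}{14},\qquad
W-j\geq\frac{14(p-1)}{3}+1-\frac{13p}{14}+\frac52\geq\frac{157}{42}(p-1).
\]
By \eqref{eq:lower},
\[
s\geq\frac{157}{588}(p+49)(p-1)\geq\frac{157}{588}N.
\]
Since \(157\cdot163=25591>24696=42\cdot588\), the two bounds on \(s\) are incompatible.
\end{proof}

\section{The cases \(p=11,13,17,19\)}\label{sec:small}

For small primes it pays to keep the lower order terms in Lemma \ref{lem:twosided}. For the four primes below, the theorem of \cite{Mal} gives \(m\leq7,9,13,14\), respectively.

\begin{corollary}\label{cor:small}
For \(p=11,13,17,19\), a spectral subset of \(\F_p^3\) that is not a tile has \(mp\) points with \(m\leq6,8,11,13\), respectively.
\end{corollary}

\begin{proof}
Insert \(j\leq p-2\) into \eqref{eq:lower}, and solve \eqref{eq:upper} for \(s\) using the identity
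\[
(p^2-m)(pr-m+1)+(mp-1)^2=N(m^2+pr-p-m+1).
\]
The result is
\[
3(W-p+2)\leq s\leq\frac{(p^2-m)(pr-m+1)}{m^2+pr-p-m+1}.
\]
The table lists both sides, with the right side rounded up, in each required case that Theorem \ref{thm:main} does not cover.
\[
\begin{array}{c|ccccccc}
(p,m)&(11,7)&(11,8)&(13,9)&(13,10)&(17,12)&(17,13)&(19,14)\\ \hline
\text{left}&58.5&86&87&126&121.2&162&157.2\\
\text{right}&57&38&63&41&102&75&110
\end{array}
\]
In every column the left side is larger, which is impossible.
\end{proof}

\end{document}
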